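# A short proof of the classification of hyperbolic stationary measures on compact complex surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Roda classified the hyperbolic ergodic stationary measures of non-elementary groups of automorphisms of compact complex surfaces. We reprove this theorem without the factorization method or quantitative non-integrability. Invariance follows from an entropy inequality, the conditional measures are determined by a single drift lemma, and joint integrability reduces to a residue computation.

## 1. Introduction

In this paper we give a new proof of the main theorem of [R]. Its inputs are Pesin theory, the results of Cantat and Dujardin on stable manifolds, and classical function theory.

### 1.1. Main theorem and background

**Theorem 1.1** (Roda). *Let $\mu$ be a finitely supported probability measure on the automorphism group of a compact complex surface $X$. Suppose that the group $\Gamma$ generated by its support is non-elementary and preserves no algebraic curve. Let $\nu$ be an ergodic hyperbolic $\mu$-stationary probability measure whose exponents satisfy $\lambda^++\lambda^-\ge0$. Then $\nu$ is $\Gamma$-invariant, and exactly one of the following holds.*

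1. *The support of $\nu$ is finite.*
2. *The stable and unstable conditional measures are absolutely continuous measures on real curves, and these curves are jointly integrable.*
3. *$\nu$ is absolutely continuous with respect to volume.*

The group $\Gamma$ is non-elementary if its image in $GL(H^2(X;\mathbb Z))$ contains a non-abelian free group; $X$ is then projective [CD]. As in [R], hyperbolic means $\lambda^+>0>\lambda^-$.

Joint integrability means that the local unstable curve of a point meets the local stable curve of a nearby point. In [R] this is worded for almost every point of a neighbourhood. Local leaves have only a measurable size, however, so "nearby" must be understood relative to the sizes at both points (compare [D, §3]). Proposition 2.6 is the precise statement.

Benoist and Quint [BQ] treated homogeneous spaces, and Brown and Rodriguez Hertz [BRH] treated real surfaces. Cantat and Dujardin [CD2] classified the invariant measures when $\Gamma$ contains a parabolic element. Roda's proof of Theorem 1.1, the only one we know of, uses the factorization theorem of Brown, Eskin, Filip and Rodriguez Hertz [BEFR1], two verifications of its non-integrability hypothesis, and two further drift arguments. We use none of these. The recent results of [BZ] and [BEFR2] require uniform expansion or gap hypotheses, which are not assumed here.

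### 1.2. Strategy

Invariance is proved first, in Section 4, by comparing the entropy of $\nu$ at three scales. Submodularity is used there in the spirit of the multislicing method of [BH, BZ].

Section 5 contains the only drift argument. It is a form of the exponential drift of [BQ], as developed in [EM, BRH, R], and Lemma 3.4 plays the role of the law of the last jump of [BQ]. We give two nearby points two different futures and compare the outcomes. The resulting lemma serves for all three alternatives. The passage from translation invariance to Lebesgue measure follows [KS].

Section 6 obtains joint integrability from a variant of Siciak's cross theorem [S]. Its proof borrows the error-locating polynomial of coding theory, as used in [PS]. As a by-product, the curves of alternative 2 lie locally in totally real analytic surfaces, a local form of a property expected in [D, §3].

## 2. Preliminaries

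### 2.1. The random dynamical system

Let $\Omega=\Omega^-\times\Omega^+$ be the space of sequences $\omega=(f_n)_{n\in\mathbb Z}$ in the support of $\mu$, and let $\mathbb P=\mu^{\mathbb N}$ on $\Omega^+$. Let $F$ be the skew product on $Y=X\times\Omega$, with $f^n_\omega$ the $X$-component of $F^n$. The natural extension $m$ of $\nu\times\mathbb P$ is ergodic, and it equals $\nu\times\mu^{\mathbb Z}$ when $\nu$ is invariant. For $z=(x,\omega)$ and $\eta\in\Omega^+$, we write $z^\eta$ for the point obtained by replacing the future of $\omega$ with $\eta$.

If $\nu$ has atoms, stationarity shows that those of maximal mass form a finite $\Gamma$-invariant set. By ergodicity $\nu$ is the uniform measure on this set. **From now on $\nu$ has no atoms.**

### 2.2. Stable manifolds and the results of [CD]

The stable direction $E^s(z)$ and the stable manifold $W^s(z)$ depend only on $(x,\omega^+)$. The unstable ones depend only on $(x,\omega^-)$. The following results make no assumption on $\lambda^++\lambda^-$.

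**Theorem 2.1** ([CD]).

- **(a)** (§7) *Almost every stable or unstable manifold is an injectively immersed copy of $\mathbb C$.*
- **(b)** (Theorems 5.8 and 8.2) *Almost every $W^s(x,\omega)$ is Zariski dense and has a unique normalized Ahlfors–Nevanlinna current. This current depends only on $\omega$, and the law of its cohomology class has no atoms.*
- **(c)** (Theorem C and §7) *If $E^s(x,\omega)$ is almost everywhere a function of $x$ alone, then $\nu$ is invariant and has zero fiber entropy, so its unstable conditional measures are Dirac masses.*

**Lemma 2.2.** *There is $r\ge1$ such that, for almost every $x$, the $(r-1)$-jet of $W^s(x,\eta)$ at $x$ is almost surely constant in $\eta$, and the law of its $r$-jet has no atoms.*

*Proof.* Let $M(x)$ be the largest mass of an atom of the law of the $k$-jet. Equivariance gives $M(x)\le\int M(fx)\,d\mu(f)$, so $M$ is constant by stationarity and ergodicity. If $M>0$, Lévy's zero–one law gives words $g$ with $M(gx)$ arbitrarily close to $1$. Hence $M\in\{0,1\}$.

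Suppose that $M=1$ for every $k$. Then two typical stable manifolds through $x$ have the same germ. Glue the two copies of $\mathbb C$ along the points where their germs agree. The result is a connected Riemann surface containing $\mathbb C$, so it is $\mathbb C$ or $\mathbb P^1$. Thus the two manifolds coincide or lie in a rational curve. Both possibilities contradict Theorem 2.1(b). ∎

### 2.3. Conditional measures

In this subsection $\nu$ is invariant. Replacing each map by its inverse then exchanges stable and unstable objects. We call this *time reversal*.

Fix $0<\kappa<\min(\lambda^+,-\lambda^-)$. Choose measurable vectors $e^u(z)\in E^u(z)$ and $e^s(z)\in E^s(z)$, depending only on $(x,\omega^-)$ and $(x,\omega^+)$ respectively, with
$$\sup_{n\ge0}e^{\kappa n}\|Df_\omega^{-n}e^u\|=\sup_{n\ge0}e^{\kappa n}\|Df_\omega^{n}e^s\|=1 .$$
Let $\Phi^u_z,\Phi^s_z:\mathbb C\to X$ be the parametrizations of the two leaves that send $0$ to $x$ with these derivatives. There are complex cocycles $A_n,B_n$ and a constant $L$ such that
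$$f^n_\omega\Phi^u_z(\zeta)=\Phi^u_{F^nz}(A_n(z)\zeta),\qquad f^n_\omega\Phi^s_z(\zeta)=\Phi^s_{F^nz}(B_n(z)\zeta),$$
and both $|A_1|$ and $|B_1|^{-1}$ lie in $[e^\kappa,e^L]$.

Pulling back the leafwise conditional measures gives Radon measures $\theta^u_z,\theta^s_z$ on $\mathbb C$, defined up to a scalar. We fix the scalar using a bump function at $0$. The following standard properties (see [BRH]) and their stable analogues hold on an invariant conull set $Y_0$, which we shrink when necessary.

- **(i)** $\theta^u_z$ depends only on $(x,\omega^-)$, its support contains $0$, and $\theta^u_{Fz}\propto A_1(z)_*\theta^u_z$.
- **(ii)** If $z,z'\in Y_0$ have the same $\omega$ and the same unstable leaf, then $(\Phi^u_z)_*\theta^u_z\propto(\Phi^u_{z'})_*\theta^u_{z'}$.
- **(iii)** A conull subset of $Y$ is conull in almost every leaf. Almost every point of a Borel set is a density point of that set in its leaf.

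Let $S^u_z$ be the closed group of translations that preserve $\theta^u_z$ up to a scalar. The distance from $0$ to the other components of $S^u_z$ is multiplied by $|A_1|$ under $F$. By Poincaré recurrence there are no other components, so $S^u_z$ is a real subspace of $\mathbb C$. The logarithm of the scalar is a linear form on $S^u_z$ whose norm is divided by $|A_1|$ under $F$, so it vanishes. Thus $\theta^u_z$ is invariant under $S^u_z$. The dimension of $S^u_z$ is constant by ergodicity. We define $S^s_z$ in the same way.

### 2.4. Proof of Theorem 1.1

We deduce the theorem from four propositions, which are proved in the later sections.

**Proposition 2.3.** *If $r=1$ and $\lambda^++\lambda^-\ge0$, then $\nu$ is invariant.*

If $r>1$, then $\nu$ is invariant by Theorem 2.1(c). So $\nu$ is invariant in every case, and the sign of $\lambda^++\lambda^-$ plays no further role.

**Proposition 2.4.** *The spaces $S^u_z$ and $S^s_z$ have the same dimension $d\in\{1,2\}$, and $\theta^u_z,\theta^s_z$ are their Lebesgue measures.*

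**Proposition 2.5.** *If $d=2$, then $\nu$ is absolutely continuous with respect to volume.*

If $d=1$, we rotate $e^u$ and $e^s$ so that $S^u_z=S^s_z=\mathbb R$. The cocycles $A_n,B_n$ are then real, and the conditional measures are carried by the analytic curves $U^+(z)=\Phi^u_z(\mathbb R)$ and $U^-(z)=\Phi^s_z(\mathbb R)$.

**Proposition 2.6.** *Suppose that $d=1$. Then $\nu$ is singular with respect to volume. There are compact sets $K\subset Y$ of measure arbitrarily close to $1$, with constants $\rho_K,C_K>0$, such that the following holds.*

*If $z=(x,\omega)$ and $z'=(y,\omega)$ lie in $K$ and $\operatorname{dist}(x,y)<\rho_K$, then $U^+(z)$ meets $U^-(z')$, at leafwise distance at most $C_K\operatorname{dist}(x,y)$ from $x$ and $y$. Moreover, near $x$, the local curves $U^\pm(z')$ of all these points $z'$ lie in one totally real analytic surface.*

Exhausting $Y$ by such sets gives a measurable function $q>0$ such that the local curves meet whenever $\operatorname{dist}(x,y)<\min(q(z),q(z'))$.

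Alternative 1 is the atomic case, alternative 2 is the case $d=1$, and alternative 3 is the case $d=2$. They are mutually exclusive, because $\nu$ is respectively atomic, non-atomic and singular, and absolutely continuous. This proves Theorem 1.1. ∎

## 3. Tools required for the proof of Theorem 1.1

Throughout this section $\nu$ is invariant.

### 3.1. Charts

In holomorphic coordinates from a finite atlas, chosen measurably in $x$, put
$$\Psi_z(u,s)=\Phi^u_z(u)+\Phi^s_z(s)-x .$$
Consider the norms of $e^u$ and $e^s$, the angle between them, and the radii of the discs that $\Phi^u_z,\Phi^s_z$ map into a small fixed ball about $x$. Each changes by a bounded factor under $F$ (for the radii, use the Schwarz lemma), so each is tempered.

Put $\epsilon=\kappa/10$. Cauchy's estimates now give a measurable $\ell\ge1$, with $\ell\circ F^{\pm1}\le e^\epsilon\ell$, such that on the bidisc of radius $1/\ell(z)$ the map $\Psi_z$ is $\ell(z)$-bi-Lipschitz and
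$$f_0\Psi_z(u,s)=\Psi_{Fz}\big(A_1u(1+h_1),\,B_1s(1+h_2)\big),\qquad |h_1|\le\ell(z)|s|,\quad|h_2|\le\ell(z)|u|. \tag{3.1}$$
The map has this form because it is linear on both axes. We require the same after time reversal.

A compact set $K\subset Y_0$ is *regular* if $\ell$ is bounded on it and the measurable objects we use ($\Phi,\Psi,\theta,S$, and the line $\mathcal L$ of Section 5) are continuous on it. By Lusin's theorem, regular sets can have measure arbitrarily close to $1$.

**Lemma 3.1.** *There is $c_0>0$ with the following property. Let $n\ge0$, and suppose that $a=\ell(z)|s|$ and $b=\ell(F^nz)|A_n(z)u|$ are at most $c_0$. Then for $0\le k\le n$,*
$$f^k_\omega\Psi_z(u,s)=\Psi_{F^kz}(u_k,s_k),\qquad u_k=A_ku\,(1+O(a)),\quad s_k=B_ks\,(1+O(b)).$$

*Proof.* As long as $|u_k|\le2|A_ku|$ and $|s_k|\le2|B_ks|$, we have
$$\ell(F^kz)|s_k|\le2a\,e^{-(\kappa-\epsilon)k},\qquad \ell(F^kz)|u_k|\le 2b\,e^{-(\kappa-\epsilon)(n-k)} .$$
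So (3.1) applies at step $k$, and the relative errors sum to $O(a)$ and $O(b)$. For small $c_0$ this closes the induction. ∎

**Lemma 3.2.** *Let $K$ be regular. Let $z_j$ and $F^{n_j}z_j$ lie in $K$, with $n_j\to\infty$ and $F^{n_j}z_j\to w$. Let $\gamma_j(\zeta)=\Psi_{z_j}(u_j(\zeta),s_j(\zeta))$, where $s_j\to0$ and $A_{n_j}(z_j)u_j\to\varphi$ locally uniformly on $\mathbb C$. Then*
$$f^{n_j}_{\omega_j}\gamma_j\to\Phi^u_w\circ\varphi .$$
*If $p_j\ge0$ and $n_j-p_j\to\infty$, then the image of any compact set under $f^{p_j}_{\omega_j}\gamma_j$ has diameter tending to $0$.*

*Proof.* For $\zeta$ in a compact set, Lemma 3.1 applies up to time $n_j-k$ for a fixed large $k$. At that time the image of $\gamma_j(\zeta)$ is within $o(1)$ of the image of $\Phi^u_{z_j}(u_j(\zeta))$. Applying the remaining $k$ maps gives the first claim. At time $p_j$, the distance to the image of $x_j$ is $O(e^{-(\kappa-\epsilon)(n_j-p_j)}+|s_j|)$. ∎

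### 3.2. Holonomy

Let $\pi_z$ denote the first coordinate of $\Psi_z^{-1}$.

**Lemma 3.3.** *Let $z_0,z,z'$ be points of a regular set with the same $\omega$, whose base points $x_0,x,x'$ are within $O(\rho)$ of each other. In the chart $\Psi_{z_0}$, the local stable leaves of $z$ and $z'$ are graphs $u=\phi(s)$ and $u=\tilde\phi(s)$ over $|s|\le O(\rho)$. As $\rho\to0$, their slopes are $o(1)$ and, uniformly,*
$$\tilde\phi(s)-\phi(s)=(1+o(1))\,\pi_z(x').$$

*Proof.* On the region considered, $\Psi_z^{-1}\Psi_{z_0}$ and $\Psi_{z'}^{-1}\Psi_{z_0}$ have derivative $I+o(1)$. This gives the graphs and their slopes. It also shows that $\pi_z$ takes the value $(1+o(1))(\tilde\phi(s)-\phi(s))$ at the point $(\tilde\phi(s),s)$.

It remains to show that two values $u,\tilde u$ of $\pi_z$ on the local leaf of $z'$ satisfy $\tilde u=(1+o(1))u$. We may assume that $|\tilde u|\le|u|$ and $u\ne0$. Let $n$ be the last time at which $\ell(F^nz)|A_nu|\le c_0$. Then $n\to\infty$ as $\rho\to0$, and $|A_nu|\ge e^{-\epsilon n}/C$.

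At time $n$ the two points lie in the image under $\Phi^s_{F^nz'}$ of the disc of radius $e^{-\kappa n}$. Their first coordinates therefore differ by $O(e^{(2\epsilon-\kappa)n})=o(|A_nu|)$. By Lemma 3.1 these coordinates are $A_nu(1+o(1))$ and $A_n\tilde u(1+o(1))$. ∎

*Proof of Proposition 2.5.* Let $\nu(N)>0$, and take a regular $K\subset N\times\Omega$ of positive measure. Let $K'$ be the set of points of $K$ that are density points of $K$ in their stable leaves. By (iii), some $z_0\in K'$ is a density point of $K'$ in its unstable leaf.

So there is a set of small $a\in\mathbb C$, of positive area, for which the stable leaf $u=\phi_a(s)$ through $\Psi_{z_0}(a,0)$ meets $N$ in positive area. By Lemma 3.3 the map $(a,s)\mapsto(\phi_a(s),s)$ is bi-Lipschitz. By Fubini's theorem, $N$ has positive volume. ∎

### 3.3. Good scales

For $0<t<1$, let $n(z,t)$ be the first $n\ge0$ with $|A_n(z)|t\ge1$, and put $z[t]=F^{n(z,t)}z$. We call $(z,t)$ *$K$-good* if $z\in K$ and
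$$\mathbb P\{\eta:\ z^\eta\in K\text{ and }z^\eta[t]\in K\}\ge0.98 .$$

**Lemma 3.4.** *There is $C_0$ such that every Borel set $K$ has a subset $K_1$, with $m(K_1^c)\le C_0\,m(K^c)$, satisfying the following.*

- **(a)** *If $z$ and $z[t]$ lie in $K_1$, then $(z,t)$ is $K$-good.*
- **(b)** *Let $(t_k)$ be a non-increasing sequence in $[e^{-\Lambda M},1)$, indexed by an interval of integers in $[-M,M]$, where $M\ge1$. The number of $k$ for which $(F^kz,t_k)$ is not $K$-good is at most*
$$C_0\,\#\{|k|\le(2+\Lambda/\kappa)M:\ F^kz\notin K_1\}.$$

*Proof.* (a) The map $(z,\tau)\mapsto(Fz,\tau+\log|A_1(z)|)$ preserves $\hat m=m\times d\tau$ on $Y\times\mathbb R$. Put $Z=K^c\times[-L,2L]$. Let $\mathcal B$ be the set of $(z,\tau)$ such that the forward orbit of $(z^\eta,\tau)$ meets $Z$ with probability greater than $0.01$.

Let $\mathcal B_T$ consist of the first point of each orbit that lies in $\mathcal B\cap\{\tau\ge-T\}$. Membership in $\mathcal B_T$ does not depend on the future, and the iterates of $\mathcal B_T$ are disjoint. Hence
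$$\hat m(\mathcal B_T)\le100\,\hat m\{p\in\mathcal B_T:\text{ the forward orbit of }p\text{ meets }Z\}\le100\,\hat m(Z).$$

Each orbit meets the strip $Y\times[0,\kappa)$ at most once. Letting $T\to\infty$, the points of the strip whose orbits meet $\mathcal B$ have measure at most $300L\,m(K^c)$. So there is a set $K^*$, with $m(Y\setminus K^*)\le(300L/\kappa)\,m(K^c)$, such that for $w\in K^*$ the orbit of some $(w,\tau)$ in the strip misses $\mathcal B$.

If $z[t]\in K^*$, this orbit contains a point $(z,\tau_0)$ with $|\tau_0-\log t|\le L$. At time $n(z^\eta,t)$, the orbit of $(z^\eta,\tau_0)$ has height in $[-L,2L]$. Thus $z^\eta[t]\in K$ with probability at least $0.99$. Take
$$K_1=\{z\in K\cap K^*:\ \mathbb P(z^\eta\in K)\ge0.99\}.$$

(b) Write $(F^kz)[t_k]=F^{N(k)}z$. Then $|N(k)|\le(2+\Lambda/\kappa)M$, and $\log|A_{N(k)}(z)|$ exceeds $\log|A_k(z)|-\log t_k$ by an amount in $[0,L]$. The latter quantity increases by at least $\kappa$ at each step, so $N$ is at most $(1+L/\kappa)$-to-one. Now apply (a). ∎

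## 4. Proof of Proposition 2.3

### 4.1. Outline

A long random word pulls a small ball back to a thin tube. Two independent words give transverse tubes, which together locate a point at a much finer scale. If $\nu$ were not invariant, this would make its entropy a uniformly concave function of the logarithm of the scale. A non-negative function on a half-line cannot be uniformly concave.

### 4.2. Proof

Let $x$ have law $\nu$. Let $w$ be an independent random word of length $n$, with product $g$. The mutual information $h=I(f_0;f_0x)$ is finite, and it vanishes exactly when $\nu$ is invariant. Conditioning on the last letter gives $I(w;gx)=nh$ by induction.

Let $\mathcal D_t$ be a Voronoi partition of a maximal $t/2$-separated subset of $X$. Its atoms have diameter at most $t$, and a set of diameter $t'$ meets at most $C\max(1,t'/t)^4$ of them. Write $H$ for entropy with respect to $\nu$, and put $H(t)=H(\mathcal D_t)$. Since $gx$ has law $\nu$,
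$$H(t)-\mathbb E\,H(g^{-1}\mathcal D_t)=I\big(w;\mathcal D_t(gx)\big)\longrightarrow nh\qquad(t\to0). \tag{4.1}$$

Let $g'$ be an independent copy of $g$, and put
$$R=e^{n\lambda^+},\quad\mathcal P=g^{-1}\mathcal D_t,\quad\mathcal P'=g'^{-1}\mathcal D_t,\quad\mathcal C=\mathcal D_{tR},\quad\mathcal E=\mathcal D_{t/R}.$$
We have $H(\mathcal E)\le H(\mathcal C)+H(\mathcal P|\mathcal C)+H(\mathcal P'|\mathcal C)+H(\mathcal E|\mathcal P\vee\mathcal P')$, which rearranges to
$$H(tR)+H(t/R)\le H(\mathcal P)+H(\mathcal P')+H(\mathcal C|\mathcal P)+H(\mathcal C|\mathcal P')+H(\mathcal E|\mathcal P\vee\mathcal P'). \tag{4.2}$$

Put $\sigma(x)=\min_{\|v\|=1}\max(\|D_xg\,v\|,\|D_xg'v\|)$. For fixed $n$ and small $t$, the atoms of $\mathcal P$ and $\mathcal P\vee\mathcal P'$ containing $x$ have diameters at most $4t\|(D_xg)^{-1}\|$ and $4t/\sigma(x)$. Hence
$$H(\mathcal C|\mathcal P)\le C+4\int\log^+\frac{\|(D_xg)^{-1}\|}{R}\,d\nu,\qquad H(\mathcal E|\mathcal P\vee\mathcal P')\le C+4\int\log^+\frac R\sigma\,d\nu .$$

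Almost surely $\frac1n\log\|(D_xg)^{-1}\|\to-\lambda^-\le\lambda^+$. Since $r=1$, the stable directions of two independent futures are almost surely distinct. Every unit vector makes a definite angle with one of them, so Oseledets' theorem gives $\frac1n\log\sigma\to\lambda^+$. By bounded convergence, both integrals have expectation $o(n)$.

Taking expectations in (4.2) and using (4.1), we obtain
$$\limsup_{t\to0}\big(H(tR)-2H(t)+H(t/R)\big)\le-2nh+o(n).$$
If $h>0$, fix $n$ so that the right side is negative. The second differences of the sequence $H(R^{-k})$ are then eventually below a negative constant, so the sequence tends to $-\infty$. This is impossible. Hence $h=0$. ∎

## 5. Proof of Proposition 2.4

### 5.1. Outline

Give two close points a new common future $\eta$. They separate along an unstable leaf, and this shows that their magnified unstable measures differ by a translation. The translation depends on $\eta$, but the two measures do not. Comparing two futures therefore produces an element of $S^u$.

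### 5.2. The drift lemma

Since $\Phi^u_{z^\eta}=\Phi^u_z$, Lemma 2.2 gives, for $z\in Y_0$ and almost every $\eta$,
$$\pi_{z^\eta}\Psi_z(u,s)=u\,\big(1+O(|u|+|s|)\big)+c(z,\eta)s^r+O(s^{r+1}). \tag{5.1}$$
The coefficient $c(z,\eta)$ determines the $r$-jet of $W^s(z^\eta)$, so its law has no atoms. When $z$ and $z^\eta$ range over a regular set, $c$ is continuous and the error terms are uniform.

**Lemma 5.1.** *Let $K$ be regular and let $t_j\to0$. Let $z_j=(x_j,\omega_j)$ and $z_j'=(y_j,\omega_j)$ both converge to $z$, with $(z_j,t_j)$ and $(z'_j,t_j)$ $K$-good. Suppose that*
$$y_j=\Psi_{z_j}(u_j,s_j),\qquad u_j/t_j\to0,\qquad s_j^r/t_j\to\sigma .$$
*Then $(c(z,\eta)-c(z,\eta'))\,\sigma\in S^u_z$ for a set of pairs $(\eta,\eta')$ of measure greater than $0.9$.*

*Proof.* Let $E_j$ be the set of $\eta$ such that (5.1) holds at $z_j$ and the four points $z_j^\eta$, $z_j'^\eta$, $z_j^\eta[t_j]$, $z_j'^\eta[t_j]$ lie in $K$. Then $\mathbb P(E_j)\ge0.96$. The pairs that belong to infinitely many of the sets $E_j\times E_j$ have measure at least $0.96^2>0.9$. Fix such a pair $(\eta,\eta')$ and keep only those $j$. We pass to further subsequences freely.

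Put $n_j=n(z_j^\eta,t_j)$ and $n_j'=n(z_j'^\eta,t_j)$. We may assume that
$$z_j^\eta[t_j]\to w,\quad z_j'^\eta[t_j]\to w',\quad A_{n_j}(z_j^\eta)t_j\to\alpha,\quad A_{n_j'}(z_j'^\eta)t_j\to\alpha',$$
where $w,w'\in K$ and $\alpha,\alpha'\neq0$.

Let $\gamma_j(\zeta)=\Phi^u_{z_j'}(t_j\zeta)$ and $v=c(z,\eta)\sigma$. Near $0$, the maps $\pi_{z_j^\eta}\circ\Phi^u_{z_j'}$ converge to the identity. Together with (5.1), this gives
$$\pi_{z_j^\eta}\gamma_j(\zeta)=t_j\,(v+\zeta+o(1)).$$
Apply Lemma 3.2 at $z_j^\eta$ and at $z_j'^\eta$. It yields
$$f_\eta^{n_j}\gamma_j(\zeta)\to\Phi^u_w(\alpha(v+\zeta)),\qquad f_\eta^{n_j'}\gamma_j(\zeta)\to\Phi^u_{w'}(\alpha'\zeta).$$
Neither limit is constant, so the second part of that lemma shows that $n_j-n_j'$ is bounded. We may assume that it equals a constant $p$. Then $w$ and $F^pw'$ have the same $\Omega$-component, and
$$\Phi^u_w(\alpha(v+\zeta))=\Phi^u_{F^pw'}(A_p(w')\alpha'\zeta).$$
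By (i) and (ii), the measure $\Theta=(1/\alpha)_*\theta^u_w$ is proportional to the translate by $v$ of $\Theta'=(1/\alpha')_*\theta^u_{w'}$.

By (i) and continuity on $K$, the measures $\Theta$ and $\Theta'$ are limits of multiples of $(1/t_j)_*\theta^u_{z_j}$ and $(1/t_j)_*\theta^u_{z_j'}$. Up to scalars, they therefore do not depend on $\eta$. Repeating the argument with $\eta'$, we find that $\Theta$ is proportional to its own translate by $(c(z,\eta)-c(z,\eta'))\sigma$. The translations with this property form the space
$$\alpha^{-1}S^u_w=\lim t_j^{-1}S^u_{z_j}=S^u_z. \qquad∎$$

**Lemma 5.2.** *There are regular sets $K_2\subset K$, of measure arbitrarily close to $1$, with the following property. Let $z_j=(x_j,\omega_j)$ and $z_j'=(y_j,\omega_j)$ lie in $K_2$, with $y_j=\Psi_{z_j}(u_j,s_j)$, $(u_j,s_j)\to0$ and $s_j\ne0$. Then there are times $k_j$ such that, along a subsequence, Lemma 5.1 applies to $F^{k_j}z_j$ and $F^{k_j}z_j'$ with*
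$$\sigma=\lim\big(B_{k_j}(z_j)s_j/|B_{k_j}(z_j)s_j|\big)^r .$$

*Proof.* Fix $\gamma>0$ with $2rL\gamma<\kappa(1-2\gamma)$, and put $\delta=\gamma/(20C_0)$. Take a regular set $K$ of measure close to $1$. By the maximal ergodic theorem, there is a compact $K_2\subset K$ of measure close to $1$ whose points satisfy
$$\#\{|k|\le M:\ F^kz\notin K_1\}\le\delta M\qquad\text{for all }M\ge1 .$$

We drop the index $j$. Let $M$ be the largest integer with $|B_{-M}(z)s|\le1$, so that $M\to\infty$. For $-(1-\gamma)M\le k\le-(1-2\gamma)M$, put $t_k=|B_k(z)s|^r$. Then
$$e^{-rL(2\gamma M+1)}\le t_k\le e^{-\kappa\gamma M},\qquad|A_k(z)u|\le e^{-\kappa(1-2\gamma)M}=o(t_k).$$
By Lemma 3.4(b) with $\Lambda=\kappa$, at most $6C_0\delta M<\gamma M/2$ of these $k$ fail to be good for $z$ or for $z'$. Choose a $k$ that is good for both. By the time reversal of Lemma 3.1, the coordinates of $f^k_\omega y$ in the chart at $F^kz$ are $o(t_k)$ and $B_ks\,(1+o(1))$. Finally, pass to a convergent subsequence. ∎

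### 5.3. Conclusion

**The spaces $S^u$ and $S^s$ are non-zero.** Backward iteration shrinks a bounded piece of an unstable leaf while preserving its $\nu$-measure. Since $\nu$ has no atoms, it gives no mass to unstable leaves. Hence sequences as in Lemma 5.2 exist in any fiber of $K_2$ of positive measure.

Here $|\sigma|=1$, and $c(z,\eta)\ne c(z,\eta')$ almost surely, so Lemma 5.1 gives $S^u\ne0$. By time reversal, $S^s\neq0$. In particular, the conditional measures have no atoms. Theorem 2.1(c) now shows that **$r=1$ in both time directions.**

**The case $\dim S^u=1$.** There is at most one real line $\mathcal L(z)\subset\mathbb C$ such that
$$(c(z,\eta)-c(z,\eta'))\,\mathcal L(z)=S^u_z$$
with probability greater than $1/2$. If there is none, put $\mathcal L(z)=\mathbb R$. For $\sigma\ne0$, Lemma 5.1 then says that $\sigma\in\mathcal L(z)$.

Take a typical $z$ and a $\theta^s_z$-typical $s$. By (iii), the point $z'=(\Phi^s_z(s),\omega)$ is also typical for Birkhoff's theorem. Put $t_k=|B_k(z)s|$ for large $k$. By Lemma 3.4(b), both $(F^kz,t_k)$ and $(F^kz',t_k)$ are $K$-good outside a set of $k$ of upper density $O(m(K^c))$. Along the good times, Lemma 5.1 and compactness give
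$$\angle\big(B_k(z)s,\ \mathcal L(F^kz)\big)\to0 .$$
Letting $K$ run through a sequence of regular sets with measure tending to $1$, we see that this convergence holds in density.

Multiplication by $B_k$ preserves angles, so any two typical values of $s$ are real multiples of each other. Thus $\theta^s_z$ is carried by a real line, which must be $S^s_z$. Since $B_kS^s_z=S^s_{F^kz}$, Birkhoff's theorem also gives
$$\mathcal L(z)=S^s_z\quad\text{almost everywhere}. \tag{5.2}$$
Now $\dim S^s=1$, so by time reversal $\theta^u_z$ is carried by $S^u_z$.

The case $\dim S^s=1$ is symmetric. In the remaining case both spaces equal $\mathbb C$. This proves Proposition 2.4. ∎

**Corollary 5.3.** *If $d=1$, there are regular sets $K_2$, of measure arbitrarily close to $1$, with the following property. For $z=(x,\omega)$ and $(\Psi_z(u,s),\omega)$ in $K_2$, uniformly as $(u,s)\to0$,*
$$|\operatorname{Im}s|\le o(1)|s|,\qquad|\operatorname{Im}u|\le o(1)|u| .$$

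*Proof.* The numbers $B_k$ are real, and $\mathcal L=\mathbb R$ by (5.2). A sequence violating the first estimate would therefore contradict Lemmas 5.2 and 5.1. The second estimate follows by time reversal. ∎

## 6. Proof of Proposition 2.6

### 6.1. Outline

Corollary 5.3 implies that most nearby stable and unstable curves meet. The reflections of the complex leaves in these curves therefore agree at most crossing points. We show that such agreement forces agreement at every crossing point.

### 6.2. A cross lemma

**Lemma 6.1.** *There are $R\ge20$ and $\varepsilon>0$ with the following property. Let $T,T'\subset[-1,1]$ be compact sets of measure greater than $2-\varepsilon$. For $t\in T$ and $\tau\in T'$, let*
$$V_t=\{u=\phi_t(s)\},\qquad H_\tau=\{s=\psi_\tau(u)\}$$
*be holomorphic graphs over the closed disc of radius $R$. Assume that*
$$|\phi_t|\le2,\qquad|\phi_t'|\le\tfrac1{10},\qquad\tfrac12|t-\tilde t|\le|\phi_t-\phi_{\tilde t}|\le2|t-\tilde t|,$$
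*and likewise for $\psi$.*

*Let $g^v_t$ and $g^h_\tau$ be holomorphic functions on these graphs, bounded by $3R$ and continuous in $t$ and $\tau$. Let $q=q(t,\tau)$ be the point $V_t\cap H_\tau$, and put $\Delta(t,\tau)=g^h_\tau(q)-g^v_t(q)$. Suppose that each of the functions $\Delta(t,\cdot)$ and $\Delta(\cdot,\tau)$ vanishes outside a set of measure $\varepsilon$. Then:*

- **(a)** *$\Delta\equiv0$;*
- **(b)** *a single holomorphic function on the bidisc of radius $3$ restricts to all the $g^v_t$ and $g^h_\tau$.*

*Proof.* Below, $C$ and $c$ denote absolute constants.

*Step 1: a residue identity.* Let $I\subset T$ and $J\subset T'$ be $1/(2n)$-separated sets of $n$ points each. Put
$$\Pi_v=\prod_{t\in I}(u-\phi_t(s)),\qquad a_t(s)=\prod_{\tilde t\in I\setminus\{t\}}(\phi_t(s)-\phi_{\tilde t}(s))^{-1},$$
and define $\Pi_h$ and $b_\tau(u)$ in the same way from $J$. Separation and the bound $n!\ge(n/e)^n$ give $C^{-n}\le|a_t|,|b_\tau|\le C^n$. The Lagrange interpolants
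$$G^v=\Pi_v\sum_{t\in I}\frac{g^v_ta_t}{u-\phi_t},\qquad G^h=\Pi_h\sum_{\tau\in J}\frac{g^h_\tau b_\tau}{s-\psi_\tau}$$
are holomorphic on the bidisc of radius $R$. They restrict to $g^v_t$ and $g^h_\tau$ on the chosen leaves.

The function $h=(G^h-G^v)/(\Pi_v\Pi_h)$ is holomorphic where $|u|,|s|>3$. It satisfies $|h|\le R(C/R)^n$ where $|u|,|s|\ge R/2$. For every polynomial $P$,
$$\frac1{(2\pi i)^2}\iint_{|u|=|s|=R}hP\,du\,ds=\sum_{I\times J}\Big(\frac{a_tb_\tau P}{1-\phi_t'\psi_\tau'}\Big)(q)\;\Delta(t,\tau). \tag{6.1}$$
To see this, integrate the term containing $G^h$ first in $s$, which restricts it to the leaves $H_\tau$. Then take residues in $u$ at the points $q$. Treat $G^v$ in the opposite order.

Suppose that $P$ has degree at most $n/4$ in each variable and coefficients bounded by $1$. If at most one term of the sum is non-zero, then (6.1) bounds $|P(q)\Delta|$ at that term by $n^2R^3(C/\sqrt R)^n$. We fix $R$ large. For large $n$ we then have
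$$|P(q)\Delta(t,\tau)|\le e^{-2n}. \tag{6.2}$$

*Step 2: small values of polynomials.* Let $P$ have degree at most $k\ge1$ in each variable and largest coefficient of modulus $1$. We claim that
$$\operatorname{Leb}\{(t,\tau):|P(q)|\le e^{-\lambda k}\}\le Ce^{-c\sqrt\lambda}\qquad(\lambda>0). \tag{6.3}$$

We use Cartan's estimate [L, Lecture 11]. Let $\varphi$ be holomorphic with $|\varphi|\le e^N$ on the disc of radius $20$, and with $|\varphi|\ge e^{-N}$ somewhere in the closed unit disc. Then, for $y\ge1$, the set $\{|u|\le2:|\varphi|<e^{-yN}\}$ is covered by discs of total radius at most $Ce^{-cy}$.

We have $|P|\le e^{C_1k}$ on the bidisc of radius $20$, with $C_1$ absolute, and $|P(u_0,s_0)|\ge1$ at some point of the unit torus. Apply the estimate to $P(u_0,\cdot)$. Outside a set of $\tau$ of measure $Ce^{-cy}$, it gives $|P(u_0,\psi_\tau(u_0))|\ge e^{-yC_1k}$.

For such $\tau$, apply it again to $P(u,\psi_\tau(u))$, with $N=yC_1k$. Outside a set of $t$ of measure $Ce^{-cy}$, it gives $|P(q)|\ge e^{-y^2C_1k}$. In both applications we used that the parameter determines the point in a bi-Lipschitz way. This proves (6.3).

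*Step 3: proof of (a).* Let $E=\{\Delta\ne0\}$, and let $\beta\le2\varepsilon$ be its measure. Choose $\xi,\xi'$ independently and uniformly in $[0,1/n)$, and put
$$I_n=T\cap(\xi+\mathbb Z/n),\qquad J_n=T'\cap(\xi'+\mathbb Z/n).$$
Call $\tau$ *admissible* if $\Delta(\cdot,\tau)$ vanishes at $n+2$ or more points of $I_n$. Define admissible $t$ in the same way. Randomly shifted Riemann sums converge in $L^1$, so each fixed $t$ or $\tau$ is admissible with probability tending to $1$.

Let $t$ and $\tau$ be admissible, and let $P$, as in Step 1, vanish at the crossing points indexed by $E\cap(I_n\times J_n)$. Form $I$ from $t$ and $n-1$ zeros of $\Delta(\cdot,\tau)$ in $I_n$ at distance at least $1/n$ from $t$. Form $J$ in the same way. Only the term $(t,\tau)$ can survive in (6.1), so (6.2) holds.

Suppose that $\beta>0$. The expected size of $E\cap(I_n\times J_n)$ is $\beta n^2$. So for large $n$ we can choose the grid so that this size is at most $4\beta n^2$ and the inadmissible parameters have measure $o(1)$. Counting coefficients gives a non-zero $P$, of degree at most $k=\lceil2\sqrt\beta\,n\rceil$ in each variable, that vanishes at those crossing points. Normalize it as in Step 2.

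By (6.2), $|P(q)|\le e^{-n}$ on all of $E$ except a set of measure $o(1)$. Letting $n\to\infty$ in (6.3), we obtain
$$\beta\le C\exp(-c\beta^{-1/4}).$$
For small $\varepsilon$ this is false. Hence $\beta=0$.

The grid now misses $E$ almost surely, so we may take $P=1$. Any given pair $(t,\tau)$ is admissible for some such grid when $n$ is large. Then (6.2) gives $\Delta(t,\tau)=0$.

*Step 4: proof of (b).* By (a) and (6.1), the Laurent series of $h$ has no term $u^is^j$ with both $i,j<0$. Write $h=h_1+h_2$, where $h_1$ contains the terms with $j\ge0$. Then
$$G_n:=G^h-\Pi_v\Pi_hh_1=G^v+\Pi_v\Pi_hh_2 .$$
The first expression has no negative power of $s$, and the second has none of $u$. So $G_n$ is holomorphic on the bidisc. It restricts to the given functions on the $2n$ chosen leaves, and $|G_n|\le R(CR)^n$ on the bidisc of radius $3R/4$.

Since $T$ and $T'$ have measure greater than $1$, we can enlarge $I$ and $J$ one point at a time while keeping them $1/(2n)$-separated. Then $G_{n+1}-G_n$ is divisible by the product $\Pi_v\Pi_h$ of stage $n$. By the maximum principle it is at most $R^2(C/R)^n$ on the bidisc of radius $3$, so $G_n$ converges there. The limit has the required restriction to every chosen leaf. Every other leaf crosses infinitely many chosen ones, so (a) and the identity theorem finish the proof. ∎

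### 6.3. Conclusion

Let $K_2$ be as in Corollary 5.3. That corollary shows that the fibers of $K_2$ have no Lebesgue density points in $X$. Hence $\nu$ is singular.

By (iii) and Egorov's theorem, there are compact sets $K_4\subset K_3\subset K_2$, of nearly the same measure, such that $K_i$ has density one along both curves $U^\pm(z)$ at the points $z\in K_{i+1}$, uniformly. Fix $z_0=(x_0,\omega)\in K_4$, and use the coordinates $\rho^{-1}\Psi_{z_0}^{-1}$. Below, $o(1)$ refers to $\rho\to0$ and is uniform in $z_0$.

**The leaves.** Consider the points of $K_3$ over $\omega$ whose coordinates have modulus at most $2$. By Lemma 3.3 and Corollary 5.3, their local stable leaves are graphs $u=\phi(s)$ over $|s|\le2R$, with slope $o(1)$. They are indexed by $t=\operatorname{Re}\phi(0)$ and satisfy
$$\phi_t-\phi_{\tilde t}=(1+o(1))(t-\tilde t).$$
Let $T$ be the set of indices in $[-1,1]$. It is compact, and it has measure $2-o(1)$ because $K_3$ has density one at $z_0$ along $U^+(z_0)$. The unstable leaves give $T'$ and the graphs $H_\tau$ in the same way.

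By (ii), each leaf carries a well-defined antiholomorphic reflection $\Phi_z(\zeta)\mapsto\Phi_z(\bar\zeta)$, whose fixed set is its curve $U^\pm$. Let $g^v_t$ and $g^h_\tau$ be the complex conjugates of these reflections in our coordinates. They are holomorphic maps to $\mathbb C^2$, bounded by $3R$.

If the two reflections agree at $q=q(t,\tau)$, their common value lies in $V_t\cap H_\tau=\{q\}$. Hence $\Delta(t,\tau)=0$ exactly when $q$ lies on both curves.

**Most pairs of curves meet.** Fix $\tau$, and let $z\in K_3$ define $H_\tau$. Write $q(t,\tau)=\Phi^u_z(\rho\,\zeta(t))$. The function $\zeta$ is bounded, and $\zeta(t)-\zeta(\tilde t)=(1+o(1))(t-\tilde t)$. So, outside a set of $t$ of measure $o(1)$, the point
$$p=\big(\Phi^u_z(\rho\operatorname{Re}\zeta(t)),\ \omega\big)$$
lies in $K_2$.

For such $t$, the number $\pi_p(q)$ is purely imaginary. By Lemma 3.3 it equals $(1+o(1))\pi_p(y)$, where $(y,\omega)\in K_3$ defines $V_t$. By Corollary 5.3, $|\operatorname{Im}\pi_p(y)|\le o(1)|\pi_p(y)|$. These facts force $\pi_p(q)=0$.

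Thus $(q,\omega)=p\in Y_0$, and by (i) and (ii) the point $q$ lies on both curves. The same argument applies with $t$ and $\tau$ exchanged.

**All pairs meet.** For small $\rho$, Lemma 6.1 applies to each coordinate of $g^v$ and $g^h$. By part (a), every curve of one family meets every curve of the other. Given $z'=(y,\omega)\in K_4$ close to $z_0$, take $\rho$ to be a large fixed multiple of $\operatorname{dist}(x_0,y)$. The leaves of $z_0$ and $z'$ then belong to our families, which proves the intersection statement with $K=K_4$.

Finally, fix one small $\rho$. Part (b) gives an antiholomorphic map that fixes $x_0$ and restricts to the reflection on every leaf. Its square is the identity on leaves accumulating at $x_0$, so it is an involution near $x_0$. Its fixed set there is a totally real analytic surface containing all the curves. This completes the proof of Proposition 2.6. ∎
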